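\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\hyper}[1]{{\mathcal K}(#1)}
\newcommand{\continua}[1]{{\mathcal C}(#1)}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}

\title[Cross Sections from a Double Integral]{Flows on Compact Metric Spaces:
Symmetric Fields of Cross Sections from a Double Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Artigue's theorem that a flow without fixed points on
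a compact metric space has a symmetric and monotonous field of local cross
sections. The sections are the local zero sets of one explicit function.
We also prove the second part of his result: on a Peano continuum they contain
a continuous one-parameter family of connected sections. For this part an
elementary lemma replaces the convexification theorem of Bing and Moise.
\end{abstract}
\maketitle

\section{Introduction}

Local cross sections are the usual way of carrying an argument about
homeomorphisms over to flows. It is convenient to have a section $H(x)$ through
every point $x$, chosen coherently. The model is the translation flow
$\phi_t(x)=x+tw$ of $\R^n$, $w\neq0$, with $H(x)$ a disc of fixed radius
centered at $x$ and orthogonal to $w$. These discs are
\begin{enumerate}
\item symmetric: $y\in H(x)$ exactly when $x\in H(y)$,
\item monotonous: the discs along a short orbit segment are pairwise disjoint,
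\item connected, and continuous with respect to the center and the radius.
\end{enumerate}

On a metric space, Whitney \cite{W}*{Section 29} obtained a section through a
non-fixed point $x$ as a level set of
$y\mapsto\int_0^T\dist(x,\phi_v(y))\,dv$. Finite families of sections were used
by Bowen and Walters \cite{BW} to study expansive flows. Artigue proved that,
for every flow without fixed points on a compact metric space, there is a
semicontinuous choice of sections satisfying (1) and (2)
\cite{A}*{Theorem 2.51}. On a Peano continuum he obtained (3) as well, with
symmetry holding locally \cite{A}*{Theorem 2.53}. Fields of sections are applied
to expansive and cw-expansive flows in \cites{A,ACT,AR}. The last two papers
refer to \cite{A} for their existence, and we know of no other proof.

The aim of this note is to give a simpler proof of these two theorems. As in
\cite{A}, we look for an anti-symmetric function $\omega(x,y)$ that increases
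when $y$ moves along the flow. There it is reached in four stages. Whitney's
integral gives a preliminary field of sections, the flow boxes of this field
give a time coordinate, the coordinate is integrated in the other variable, and
the result is anti-symmetrized. Our observation is that one can just take
\begin{equation}\label{ecuOmega}
 \omega(x,y)=\int_0^1\!\!\int_0^1\sgn(v-u)\,\dist(\phi_u(x),\phi_v(y))\,dv\,du .
\end{equation}
This number measures how far $y$ runs ahead of $x$. For the translation flow it
has the sign of $\langle y-x,w\rangle$, so its zeros give the orthogonal discs.
In general, one differentiation shows that it has the required property.

For Peano continua we keep the idea of \cite{A} of projecting balls onto the
sections. In \cite{A} the balls are those of a convex metric, provided by the
solution of Menger's problem by Bing and Moise \cites{Bing,Moise}. Convexity is
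not needed, and we construct a suitable metric directly. The dynamical
properties of the projected balls are then read off from two inclusions.

The two results are Theorems \ref{teoSym} and \ref{teoPeano}. Their proofs use
no result of \cite{A}, nor the existence of local sections. The first needs only
calculus and compactness. The second also uses two textbook facts about
continua, stated in Section \ref{secBalls}.

\section{Constructing the fields}

Section \ref{secDefs} fixes the terminology, which is that of \cite{A}.
Section \ref{secSym} treats arbitrary compact metric spaces, and Sections
\ref{secBalls} and \ref{secConn} treat Peano continua.

\subsection{Fields and flows}\label{secDefs}

Throughout, $(X,\dist)$ is a compact metric space and $B_r(x)$ is the closed
ball of radius $r$ about $x$. We write $\hyper X$ for the space of non-empty
compact subsets of $X$ with the Hausdorff metric, and $\continua X$ for the
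subspace of the connected ones, the \emph{continua}. If $X$ is connected and
locally connected it is a \emph{Peano continuum}. A continuous flow
$\phi\colon\R\times X\to X$ is \emph{regular} if no point is fixed by all the
maps $\phi_t$.

\begin{df}
A \emph{field} is a map $H\colon X\to\hyper X$, with $x\in H(x)$ for all $x$,
that is \emph{semicontinuous}: $x_n\to x$ and $H(x_n)\to C$ imply
$C\subset H(x)$.
\end{df}

Semicontinuity holds if $H$ is continuous, and also if the graph
$\{(x,y):y\in H(x)\}$ is closed. Inclusions and intersections of fields are
understood pointwise.

\begin{df}
A field $H$ is a \emph{field of cross sections} of $\phi$ if there are
$\tau,\gamma>0$ such that, for every $x\in X$,
\begin{enumerate}
\item[(a)] $B_\gamma(x)\subset\phi_{[-\tau,\tau]}(H(x))$,
\item[(b)] $H(x)\cap\phi_{[-\tau,\tau]}(y)=\{y\}$ for all $y\in H(x)$.
\end{enumerate}
It is \emph{monotonous} if, for some $t_0>0$, the sets $H(x)$ and
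$H(\phi_t(x))$ are disjoint whenever $x\in X$ and $0<t<t_0$.
A field $H$ is \emph{symmetric} if $y\in H(x)$ implies $x\in H(y)$, and
\emph{locally symmetric} if $B_\delta\cap H$ is symmetric for some $\delta>0$.
\end{df}

\subsection{Symmetric and monotonous cross sections}\label{secSym}

Let $\phi$ be a regular flow and define $\omega\colon X\times X\to\R$ by
\eqref{ecuOmega}. This function is continuous. Exchanging $u$ and $v$ gives
$\omega(y,x)=-\omega(x,y)$, and in particular $\omega(x,x)=0$.

\begin{lem}\label{lemInc}
There are $\rho,\tau>0$ such that $t\mapsto\omega(x,\phi_t(y))$ is strictly
increasing on $[-\tau,\tau]$ whenever $\dist(x,y)\leq\rho$.
\end{lem}

\begin{proof}
Given $x,y\in X$ put $f(u,v)=\dist(\phi_u(x),\phi_v(y))$. Then
\[
 \omega(x,\phi_t(y))=\int_0^1\left[\int_{u+t}^{1+t}f(u,v)\,dv
 -\int_t^{u+t}f(u,v)\,dv\right]du .
\]
The bracket has a $t$-derivative that is continuous in $(u,t)$, so
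\[
 \frac{d}{dt}\,\omega(x,\phi_t(y))
 =\int_0^1\bigl[f(u,1+t)+f(u,t)-2f(u,u+t)\bigr]\,du .
\]
The right side is a continuous function of $(t,x,y)$. If $t=0$ and $y=x$, its
negative term vanishes, and so it is at least
$\int_0^1\dist(\phi_u(x),x)\,du$. This is positive because $x$ is not a fixed
point. By compactness of $X$ there are $\rho,\tau>0$ such that the derivative
is positive whenever $|t|\leq\tau$ and $\dist(x,y)\leq\rho$.
\end{proof}

From now on $\rho$ and $\tau$ are the constants of this lemma.

\begin{thm}\label{teoSym}
Every regular flow on a compact metric space has a symmetric and monotonous
field of cross sections. In fact, for each $\delta\in(0,\rho]$,
\[
 S_\delta(x)=\{y\in B_\delta(x):\omega(x,y)=0\}
\]
is such a field, and it satisfies \textup{(a)} and \textup{(b)} with the above
$\tau$ and some $\gamma\in(0,\delta)$.
\end{thm}

\begin{proof}
The graph of $S_\delta$ is closed, contains the diagonal and is invariant under
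$(x,y)\mapsto(y,x)$. Thus $S_\delta$ is a symmetric field.
By Lemma \ref{lemInc},
\begin{equation}\label{ecuOnce}
 \text{if } y,\phi_t(y)\in S_\delta(x)\text{ and }|t|\leq\tau,
 \text{ then } t=0 .
\end{equation}
This gives (b). If $z\in S_\delta(x)\cap S_\delta(\phi_t(x))$ with
$|t|\leq\tau$, then $x,\phi_t(x)\in S_\delta(z)$ by symmetry, and $t=0$ by
\eqref{ecuOnce}. This gives monotonicity.

To prove (a), take $\sigma\in(0,\tau]$ such that
$\dist(y,\phi_t(y))\leq\delta/2$ for all $y\in X$ and $|t|\leq\sigma$.
By Lemma \ref{lemInc} the inequalities
\[
 \omega(x,\phi_{-\sigma}(y))<0<\omega(x,\phi_\sigma(y))
\]
hold when $y=x$. By compactness there is $\gamma\in(0,\delta/2]$ such that they
hold whenever $\dist(x,y)\leq\gamma$. For such a pair, the intermediate value
theorem gives $t\in[-\sigma,\sigma]$ with $\omega(x,\phi_t(y))=0$. Since
$\dist(x,\phi_t(y))\leq\gamma+\delta/2\leq\delta$, we have
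$\phi_t(y)\in S_\delta(x)$.
\end{proof}

\subsection{Continuous fields of balls}\label{secBalls}

No flow is involved in this section. We use the following standard facts, see
\cite{N}*{Chapters IV and V}.
\begin{itemize}
\item The spaces $\hyper X$ and $\continua X$ are compact.
\item (Boundary bumping) If $E$ is a non-empty proper closed subset of a
continuum $C$, then each component of $E$ meets the boundary of $E$ in $C$.
\end{itemize}

\begin{lem}\label{lemBalls}
A Peano continuum $X$ has a compatible metric $D$ whose closed balls
$N_\epsilon(x)=\{y:D(x,y)\leq\epsilon\}$ are connected and depend continuously
on $(\epsilon,x)\in[0,\infty)\times X$.
\end{lem}

\begin{proof}
Let $(p_n)_{n\geq1}$ be dense in $X$. For $C\in\continua X$ let $\ell_n(C)$ be
the length of the interval $\{\dist(p_n,z):z\in C\}$, and put
$\mu(C)=\sum_{n\geq 1}2^{-n}\ell_n(C)$. Then $\mu$ is continuous,
$\mu(C)\leq\diam(C)$, and $\mu(C\cup C')\leq\mu(C)+\mu(C')$ if $C$ meets $C'$,
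because each $\ell_n$ has these properties. Moreover,
\begin{equation}\label{ecuStrict}
 C\subsetneq C'\quad\text{implies}\quad\mu(C)<\mu(C').
\end{equation}
Indeed, $\ell_n(C)\leq\ell_n(C')$ for all $n$, and the inequality is strict if
$p_n$ is closer to a point of $C'\setminus C$ than to $C$. Define
\[
 D(x,y)=\min\{\mu(C):C\in\continua X,\ x,y\in C\}.
\]
The minimum exists because $X\in\continua X$ and $\continua X$ is compact. By
the properties of $\mu$, the function $D$ is a metric. If $V$ is a connected
neighborhood of $x$, then $D(x,y)\leq\mu(\overline V)\leq\diam(V)$ for all
$y\in V$. By local connectedness the identity $(X,\dist)\to(X,D)$ is therefore
continuous, and by compactness it is a homeomorphism. The ball $N_\epsilon(x)$
is connected, being the union of the continua $C\ni x$ with
$\mu(C)\leq\epsilon$.

We claim that every $y\neq x$ is a limit of points $z$ with $D(x,z)<D(x,y)$.
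Let $C$ realize $D(x,y)$ and let $0<\eta<\dist(x,y)$. By boundary bumping, the
component $K$ of $x$ in $\{z\in C:\dist(z,y)\geq\eta\}$ contains a point $z$
with $\dist(z,y)=\eta$. As $y\notin K$, \eqref{ecuStrict} gives
$D(x,z)\leq\mu(K)<\mu(C)=D(x,y)$. This proves the claim.

Now suppose that $(\epsilon_k,x_k)\to(\epsilon,x)$ and
$N_{\epsilon_k}(x_k)\to L$. Since $\hyper X$ is compact, continuity will follow
if we show that $L=N_\epsilon(x)$. Passing to the limit we get
$x\in L\subset N_\epsilon(x)$. If $D(x,z)<\epsilon$, then
$z\in N_{\epsilon_k}(x_k)$ for large $k$, so $z\in L$. By the claim, every point
of $N_\epsilon(x)\setminus\{x\}$ is a limit of such points $z$, and hence
belongs to $L$.
\end{proof}

\begin{rmk}
The statement of Lemma \ref{lemBalls} is known, since the convex metrics of
\cites{Bing,Moise} satisfy it. The ingredients of the proof are also classical.
The function $\mu$ is a standard example of a Whitney map \cites{W,IN}, and $D$
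is the relative distance of Mazurkiewicz \cite{Maz} with $\mu$ in place of the
diameter. The replacement is made because the diameter does not satisfy
\eqref{ecuStrict}.
\end{rmk}

\subsection{Connected cross sections}\label{secConn}

It remains to project these balls along the flow.

\begin{thm}\label{teoPeano}
Let $\phi$ be a regular flow on a Peano continuum $X$. Then there exist a
symmetric and monotonous field of cross sections $H'$, a number $r>0$ and a
continuous map $H\colon[0,r]\times X\to\continua X$,
$(\epsilon,x)\mapsto H_\epsilon(x)$, such that:
\begin{enumerate}
\item for $0<\epsilon\leq r$, $H_\epsilon$ is a continuous field of connected
cross sections that is monotonous and locally symmetric,
\item $H_\epsilon\subset H'$ for $0\leq\epsilon\leq r$,
\item $H_0(x)=\{x\}$ for every $x\in X$,
\item $H_\epsilon\subset H_{\epsilon'}$ for $0\leq\epsilon\leq\epsilon'\leq r$.
\end{enumerate}
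\end{thm}

\begin{proof}
Take $H'=S_\rho$, with its constant $\gamma<\rho$ from Theorem \ref{teoSym}, and
let $U=\{(x,y):\dist(x,y)\leq\gamma\}$. For $(x,y)\in U$ there is
$t=t(x,y)\in[-\tau,\tau]$ with $\phi_t(y)\in H'(x)$, by (a), and it is unique by
Lemma \ref{lemInc}. The function $t\colon U\to[-\tau,\tau]$ has closed graph and
compact target, so it is continuous. Hence
\[
 \pi\colon U\to X,\qquad \pi(x,y)=\phi_{t(x,y)}(y)\in H'(x),
\]
is uniformly continuous. Note that $\pi(x,y)=y$ if $(x,y)\in U$ and
$\omega(x,y)=0$.

Consider the balls $N_\epsilon$ of Lemma \ref{lemBalls}. As $X$ is compact, the
metrics $D$ and $\dist$ are uniformly equivalent, so $N_r\subset B_\gamma$ for
some $r>0$. For $\epsilon\in[0,r]$ define
\[
 H_\epsilon(x)=\pi(\{x\}\times N_\epsilon(x)).
\]
By Lemma \ref{lemBalls} and the uniform continuity of $\pi$, this set is a
continuum that depends continuously on $(\epsilon,x)$. Items 2, 3 and 4 hold by
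construction, and in particular $x\in H_\epsilon(x)$.

For item 1, given $\epsilon\in(0,r]$ choose $\delta\in(0,\gamma]$ with
$B_\delta\subset N_\epsilon$. Since $\pi(x,\cdot)$ fixes every point of
$S_\delta(x)$, we have
\[
 S_\delta\subset H_\epsilon\subset S_\rho .
\]
By Theorem \ref{teoSym}, the first inclusion gives (a) for $H_\epsilon$, and the
second gives (b) and monotonicity. Intersecting the three fields with $B_\delta$
gives $B_\delta\cap H_\epsilon=S_\delta$, which is symmetric.
\end{proof}

\end{document}
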